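\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{teo}[equation]{Theorem}
\newtheorem{lema}[equation]{Lemma}
\newtheorem{propo}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\mc}{\mathcal}
\newcommand{\wt}{\widetilde}
\newcommand{\ls}{\lesssim}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\avg}{\operatorname*{avg}}

\begin{document}

\title[Riesz transforms and $H^p$ for Laguerre expansions]
{The range of the Riesz transform characterization of $H^p$ spaces for Laguerre expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\alpha\in(-1,\infty)^d$ let $L=-\Delta-\sum_j\frac{\alpha_j}{x_j}\p_j+|x|^2$ be the Laguerre operator on $((0,\infty)^d,x^\alpha dx)$. We prove that the Hardy quasi-norm of $L$ is equivalent to $\|f\|_p+\|\nabla L^{-1/2}f\|_p$ if and only if $p>p_d$, where $p_d$ is the critical exponent of the same problem for the Laplacian on $\R^d$. In dimension one this gives all $\alpha>-1$ and all $0<p\le1$. For $d\ge2$ we show that $p_d$ is strictly smaller than the Stein--Weiss exponent $(d-1)/d$.
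\end{abstract}

\maketitle

\section{Background and main result}\label{sect1}

Let $d\ge1$ and $\alpha\in(-1,\infty)^d$. We work on $X=(0,\infty)^d$ with the measure $d\mu=\prod_jx_j^{\alpha_j}dx$ and the balls $B(x,r)=\{y\in X:\max_j|x_j-y_j|<r\}$. There is $Q>0$ such that $\mu(B(x,\lambda r))\le C\lambda^Q\mu(B(x,r))$ for $\lambda\ge1$. The Laguerre functions
$$\psi_k(x)=c_{k,\alpha}\,e^{-|x|^2/2}\prod_{j=1}^dL_{k_j}^{(\alpha_j-1)/2}(x_j^2),\qquad k\in\{0,1,\dots\}^d,$$
form an orthonormal basis of $L^2(X)$. They are eigenfunctions of
$$L=-\Delta-\sum_{j=1}^d\frac{\alpha_j}{x_j}\p_j+|x|^2,$$
with eigenvalues $4|k|+d_\alpha$, where $d_\alpha=d+\sum_j\alpha_j>0$. Every Schwartz seminorm of $\psi_k$ grows at most polynomially in $|k|$. Hence, for $f\in L^1(X)+L^2(X)$, the eigenfunction series define smooth functions $T_tf=e^{-tL}f$ and $P_tf=e^{-t\sqrt L}f$, and a distribution $L^{-1/2}f$ on $X$. Put
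$$Mf=\sup_{t>0}|T_tf|,\qquad Rf=\nabla L^{-1/2}f .$$
The Riesz transform $R$ is a contraction on $L^2(X)$. If the distribution $Rf$ is not a locally integrable function, we set $\|Rf\|_{L^p(X)}=\infty$.

\medskip
{\bf Definition.} The space $H^1(X)$ consists of all $f\in L^1(X)$ with $Mf\in L^1(X)$. For $0<p<1$ the space $H^p(X)$ is the completion of $\{f\in L^2(X):Mf\in L^p(X)\}$ in the quasi-norm $\|Mf\|_{L^p(X)}$.
\medskip

On $\R^d$ let $\Lambda=(-\Delta)^{1/2}$, $\mc R=\nabla\Lambda^{-1}$, and $\mc S_0=\{f:\hat f\in C_c^\infty(\R^d\setminus\{0\})\}$. We say that $(E_p)$ holds if
\begin{equation*}
\|f\|_{H^p(\R^d)}\le C\big(\|f\|_{L^p}+\|\mc Rf\|_{L^p}\big)\qquad\text{for all }f\in\mc S_0,\tag{$E_p$}
\end{equation*}
and we define $p_d=\inf\{p\in(0,1]:(E_p)\text{ holds}\}$. Our main result is the following.

\begin{teo}\label{Main}
Let $d\ge1$, $\alpha\in(-1,\infty)^d$, and $0<p\le1$. There is a constant $C$ such that
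\begin{equation}\label{mainineq}
C^{-1}\|Mf\|_{L^p(X)}\le\|f\|_{L^p(X)}+\|Rf\|_{L^p(X)}\le C\|Mf\|_{L^p(X)}
\end{equation}
for all $f\in L^2(X)$ if and only if $p>p_d$. For $p=1$ the estimates hold also for all $f\in L^1(X)$.
\end{teo}

No side of \eqref{mainineq} is assumed to be finite. The threshold does not depend on $\alpha$, and it is located as follows.

\begin{teo}\label{Exponent}
We have $p_1=0$, and $\frac{d-1}{d+1}\le p_d<\frac{d-1}{d}$ for $d\ge2$.
\end{teo}

Thus on the half-line \eqref{mainineq} is true for every $\alpha>-1$ and every $0<p\le1$. For $d\ge2$ we do not determine the numerical value of $p_d$.

The case $d=1$, $\alpha>0$, $p=1$ of Theorem \ref{Main} is due to Preisner \cite{P}, who stated it for an atomic space that coincides with $H^1(X)$ (see \cite[Section 1]{P}). The theorem of Hejna \cite{H1} on the Dunkl harmonic oscillator, applied to even functions, gives $p=1$ and $\alpha\in[0,\infty)^d$. It was recently extended to more general potentials in \cite{H2}. These proofs localize a characterization of $H^1$ for the operator without potential, see \cite{BDT,Dz}. That characterization goes back to the subharmonicity method of Stein and Weiss \cite{SW} and Muckenhoupt and Stein \cite{MS}, which for the Bessel operator on the half-line needs $\alpha\ge0$ and stops at $p=\alpha/(\alpha+1)$. For Laguerre operators on Lebesgue measure, \cite{KP} gives a Riesz characterization of $H^1$, and \cite{Bui,BD} give boundedness of Riesz transforms on $H^p$. We know of no earlier proof of the left inequality in \eqref{mainineq} with $p<1$, or with a negative $\alpha_j$.

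The bound $p_d\le(d-1)/d$ is classical \cite{SW,FS}. We have not found the strict inequality in the literature. We claim no novelty for the lower bound in Theorem \ref{Exponent}. The breakdown of the theory of harmonic gradients for small $p$ was discovered by Wolff \cite{W} and studied further by Aleksandrov and Kargaev \cite{AK}, and we include a short version of their correction method for completeness.

Our proof uses no subharmonic function for $L$. Every ball $B(x,4t)$ contains a cube of side $t$ at distance at least $t$ from $\p X$. On such a cube, small values of $f$ and $Rf$ force the Cauchy data of $u=L^{-1/2}P_tf$ to vanish in a blow-up limit, and here only the Euclidean inequality is needed. Unique continuation carries this information up to $\p X$. The outcome is the pointwise bound \eqref{pointwise} for $Mf$. In $\R^d$, bounds of this type were studied by Uchiyama \cite{U}.

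Section \ref{sect2} contains the Euclidean results, global and local. In Section \ref{sect3} we prove the key estimate for $u$, and in Section \ref{sect4} we deduce Theorem \ref{Main}. The proofs of Propositions \ref{open}--\ref{fail} are postponed to Section \ref{sect5}. We write $\avg_E$ for the mean over $E$, $\mc M$ for the Hardy--Littlewood maximal operator, and $\mc M_qF=(\mc M|F|^q)^{1/q}$. It is enough to treat real-valued $f$.

\section{Hardy spaces for the Laplacian}\label{sect2}

\subsection{Global Hardy spaces}
For the classical theory we refer to \cite{FS} and \cite[Chapter III]{St}. The class $\mc S_0$ is dense in $H^p(\R^d)$, and $f\mapsto(f,\mc Rf)$ extends to a bounded map from $H^p(\R^d)$ to $L^p$. Thus $(E_p)$ passes from any dense class to all of $H^p(\R^d)$.

\begin{propo}\label{open}
If $(E_q)$ holds for some $0<q\le1$, then $(E_p)$ holds for all $p<q$ close enough to $q$.
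\end{propo}

\begin{propo}\label{endpoint}
If $d\ge2$, then $(E_q)$ holds for $q=(d-1)/d$.
\end{propo}

\begin{propo}\label{fail}
If $0<p<(d-1)/(d+1)$, then $(E_p)$ fails.
\end{propo}

\begin{proof}[Proof of Theorem \ref{Exponent}]
For $d=1$, $(E_p)$ holds for all $p>0$ by the Hardy--Littlewood maximal theorem for analytic functions. For $d\ge2$ combine the three propositions.
\end{proof}

\subsection{Local Hardy spaces}
Fix $0<q<1$. Let $h^q$ be Goldberg's local Hardy space, $J=(1-\Delta)^{1/2}$, and $h^{q,\sigma}=J^{-\sigma}h^q$. This is the Triebel--Lizorkin space $F^\sigma_{q,2}(\R^d)$, and we denote its quasi-norm by $\|\cdot\|_\sigma$. Let $\delta_hG=G(\cdot+h)-G$. We use the following standard facts, see \cite{G,Tr}.

\begin{enumerate}[(a)]
\item A pseudodifferential operator with symbol in $S^m_{1,0}$ maps $h^{q,\sigma}$ to $h^{q,\sigma-m}$, with norm controlled by finitely many seminorms of the symbol. Also, $\|G\|_1\sim\|G\|_0+\|\nabla G\|_0$, and $\|G\|_0\le\e\|G\|_1+C\e^{-K}\|G\|_{-K}$.
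\item For distributions supported in a fixed compact set, $L^1$ embeds in $h^{q,0}$, the Sobolev space $W^{\sigma,2}$ embeds in $h^{q,\sigma}$, the embedding $h^{q,1}\subset h^{q,0}$ is compact, and $\bigcap_\sigma h^{q,\sigma}$ consists of smooth functions.
\item Let $l>\sigma>0$. Then $\|\delta_h^lG\|_0\ls|h|^\sigma\|G\|_\sigma$ for $|h|\le1$. Conversely, if $G\in h^{q,1}$ and $\|\delta^l_hG\|_1\ls|h|^\sigma$ for $|h|\le1$, then $G\in h^{q,\sigma+1/2}$.
\item The identity on Schwartz functions extends to a bounded map $\iota:h^{q,0}\to L^q$. It commutes with translations, and $\iota G=G$ for compactly supported $G\in L^1$.
\end{enumerate}

The map $\iota$ is not injective, since it annihilates the Dirac mass. This is why Proposition \ref{unique} below requires an argument.

\begin{lema}
If $(E_q)$ holds, then
\begin{equation}\label{localE}
\|G\|_1\ls\|\iota\nabla G\|_{L^q}+\|\iota JG\|_{L^q}+\|G\|_0,\qquad G\in h^{q,1}.
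\end{equation}
\end{lema}

\begin{proof}
By density we may take $G$ in the Schwartz class. Let $\Pi$ be a Fourier multiplier whose symbol is smooth, vanishes near $0$, and equals $1$ outside a ball. Apply $(E_q)$ to $\Lambda\Pi G$. The operators $\Lambda\Pi-J$ and $\nabla\Pi-\nabla$ have order at most zero, so \eqref{localE} follows from (a) and (d).
\end{proof}

Let $D\subset\R^d$ be an open cube and $b,V,S\in C^\infty(\overline D)$. We consider solutions of
\begin{equation}\label{PDE}
\p_t^2v=\mc Av+S,\quad |v|\le C_0t^{-N}\quad\text{in }D\times(0,1),\qquad\mc A=-\Delta-b\cdot\nabla+V .
\end{equation}
For cutoff functions we write $\chi\prec\wt\chi$ if $\wt\chi=1$ near $\supp\chi$. The next lemma is a form of the usual factorization of an elliptic operator at the boundary, cf.\ \cite{LU}.

\begin{lema}\label{trace}
If $v$ satisfies \eqref{PDE}, then $v\in C^1([0,1);\mc D'(D))$. Put $g=v(\cdot,0)$ and $f=\p_tv(\cdot,0)$. For each compact $\Omega\subset D$ and $\sigma\ge0$ there are $K,m,C$ such that, whenever $\chi\prec\wt\chi$ are supported in $\Omega$, we have $\|\chi g\|_{-K}\le C[\chi]$ and
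\begin{equation}\label{DN}
\|\chi g\|_\sigma+\|(\nabla\chi)g\|_\sigma+\|J(\chi g)+\chi f\|_\sigma\le C[\chi][\wt\chi]\big(1+\|\wt\chi g\|_\sigma\big),
\end{equation}
where $[\chi]=1+\|\chi\|_{C^m}$. For fixed $C_0,N$ the constants are uniform for $b,V,S$ in bounded subsets of $C^\infty(\overline D)$. If the coefficients converge in $C^\infty(\overline D)$ and the solutions converge locally uniformly, then $g$ and $f$ converge in $\mc D'(D)$.
\end{lema}

\begin{proof}
Take $2l>N+3$. By Taylor's formula at $t=1/2$, the function $v(t)$ is the sum of a polynomial in $t$ with smooth coefficients and of
$$\int_t^{1/2}\frac{(s-t)^{2l-1}}{(2l-1)!}\big(\mc A^lv(s)+\mc A^{l-1}S\big)ds .$$
Hence $v\in C^2([0,1/2];W^{-2l,2}_{loc}(D))$ with uniform bounds. This gives the first assertion, the bound for $\|\chi g\|_{-K}$, and, by dominated convergence, the last assertion.

Choose $\chi'\in C_c^\infty(D)$ equal to $1$ on a neighborhood $U$ of $\Omega$. Cut off $b$ and $V$ away from $\supp\chi'$. The symbolic construction of a square root gives an operator $A$ such that $A-J$ has order zero and $A^2-\mc A$ has order $-\infty$, with uniform symbol bounds. Let $z=(\p_t+A)(\chi'v)$. Then
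$$(\p_t-A)z=\chi'S+[\chi',\mc A]v+(\mc A-A^2)(\chi'v)=:h,$$
and $h$ is bounded in $C([0,1/2];C^\infty(U))$. For $\zeta\prec\wt\zeta$ in $C_c^\infty(U)$ we have
$$(\p_t-J)(\zeta z)=\zeta h+(\zeta A-J\zeta)\wt\zeta z+\zeta A(1-\wt\zeta)z .$$
Here $\zeta A-J\zeta$ has order zero and $\zeta A(1-\wt\zeta)$ has order $-\infty$. Solve this equation by Duhamel's formula downwards from $t=1/2$, where $z$ is smooth. Since $e^{-sJ}$ maps $W^{\tau,2}$ to $W^{\tau+1/2,2}$ with norm $O(s^{-1/2})$, we see that $z\in C([0,1/2];W^{\tau,2}_{loc}(U))$ implies the same with $\tau+1/2$ in place of $\tau$. By induction, $z(0)=\chi'f+A(\chi'g)$ is bounded in $C^\infty(U)$. Finally,
$$J(\chi g)+\chi f=\chi z(0)+(J\chi-\chi A)(\wt\chi g)-\chi A(1-\wt\chi)(\chi'g).$$
The last two operators have orders $0$ and $-\infty$, and each seminorm of their symbols is at most $C[\chi][\wt\chi]$ for a suitable $m$. Now \eqref{DN} follows from (a) and (b).
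\end{proof}

\begin{propo}\label{unique}
Assume $(E_q)$. Let $v_n$ satisfy \eqref{PDE} with fixed $C_0,N$ and with coefficients that converge in $C^\infty(\overline D)$, and let $v_n\to v$ locally uniformly. Suppose that the traces $f_n$ and $\nabla g_n$ belong to $L^1_{loc}(D)$ and tend to $0$ in $L^q(D)$. Then the traces of $v$ satisfy $f=0$ and $\nabla g=0$ in $\mc D'(D)$.
\end{propo}

\begin{proof}
{\bf Step 1:} {\it $\chi g_n$ is bounded in $h^{q,1}$ for each $\chi\in C_c^\infty(D)$.}
Since $g_n\in W^{1,1}_{loc}(D)$, each of these functions lies in $h^{q,1}$. Choose $\chi=\chi_0\prec\chi_1\prec\cdots$, all supported in one compact subset of $D$, with $[\chi_k]\ls2^{km}$. Put $y_k=\|\chi_kg_n\|_1$. Then $y_k\le C_n2^{km}$. By \eqref{localE}, \eqref{DN} with $\sigma=0$, and (d),
$$y_k\le C2^{2km}\big(1+\|\chi_{k+1}g_n\|_0\big).$$
The interpolation inequality in (a) now gives, for every $0<\theta<1$,
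$$y_k\le\theta y_{k+1}+C_\theta2^{km'},$$
where $m'\ge m$ does not depend on $\theta$, and $C_\theta$ does not depend on $n$ or $k$. Taking $\theta=2^{-m'-1}$ and iterating, we get $y_0\le2C_\theta$.

{\bf Step 2:} {\it $\chi g\in h^{q,1}$, $\iota(\chi f)=0$, and $\iota(\chi\nabla g)=0$.}
By Step 1 and \eqref{DN}, the sequences $\chi g_n$, $(\nabla\chi)g_n$, and $J(\chi g_n)+\chi f_n$ are bounded in $h^{q,1}$. Away from $\supp\chi$ they are uniformly smooth and rapidly decreasing. By (b) they converge in $h^{q,0}$ along a subsequence. Applying \eqref{localE} to $\chi(g_n-g_{n'})$, we find that this subsequence of $\chi g_n$ is Cauchy in $h^{q,1}$. Thus $\chi g_n\to\chi g$ in $h^{q,1}$, while $\chi f_n\to\chi f$ and $\chi\nabla g_n\to\chi\nabla g$ in $h^{q,0}$. It remains to use the continuity of $\iota$.

{\bf Step 3:} {\it $g$ and $f$ are smooth.}
Suppose that $\sigma\ge1$ and $\chi g\in h^{q,\sigma}$ for all $\chi\in C_c^\infty(D)$. Put $G=\chi g$. By Step 2,
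$$\iota\nabla G=\iota\big((\nabla\chi)g\big),\qquad\iota JG=\iota(JG+\chi f).$$
Both $(\nabla\chi)g$ and $JG+\chi f$ belong to $h^{q,\sigma}$, by \eqref{DN}. Apply \eqref{localE} to $\delta_h^lG$ with $l>\sigma$. By (c) and (d) we get $\|\delta_h^lG\|_1\ls|h|^\sigma$, so $G\in h^{q,\sigma+1/2}$. By induction $g$ is smooth, and then so is $f$, by \eqref{DN}. Since $\iota$ is the identity on test functions, Step 2 finishes the proof.
\end{proof}

\section{The Poisson integral for the Laguerre expansion}\label{sect3}

In this section $\nabla$ is the gradient in all $d+1$ variables. For $f\in L^1(X)+L^2(X)$ put $u(x,t)=L^{-1/2}P_tf(x)$. Then $\p_t^2u=Lu$ and $\p_tu=-P_tf$, and $\nabla u(\cdot,t)\to(Rf,-f)$ in $\mc D'(X)$ as $t\to0$. The function $u$ is smooth on $\R^d\times(0,\infty)$ and even in each $x_j$. As $\alpha_j>-1$, integration by parts therefore produces no terms on $\p X$. For $Z=(x,t)$ and $Z'=(y,s)$ set
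\begin{align*}
a(Z)&=\Big(\avg_{B(x,t)\times(t,2t)}|\nabla u|^2\Big)^{1/2},\\
\omega_Z(Z')&=\min\Big(1,\frac st\Big)^{2N}\Big(1+\frac{|x-y|}{\max(s,t)}\Big)^{-N},
\end{align*}
where the mean is taken with respect to $d\mu\,dt$.

\begin{propo}\label{key}
Assume $(E_q)$ for some $0<q<1$, and let $N\ge1$, $\eta>0$. There is $C$ such that, for all $f\in L^1(X)+L^2(X)$ with $Rf\in L^1_{loc}(X)$ and all $Z=(x,t)$,
$$a(Z)\le\eta\sup_{Z'}\omega_Z(Z')a(Z')+C\Big(\avg_{B(x,4t)}(|f|+|Rf|)^q\Big)^{1/q}.$$
\end{propo}

We first treat the equations that appear as limits. For $I\subseteq\{1,\dots,d\}$ let
$$Y=\{y\in\R^d:y_j>0\text{ for }j\in I\},\qquad d\nu=\prod_{j\in I}y_j^{\alpha_j}dy,$$
and define the balls of $Y$ in the same way as those of $X$. Let $W=|y|^2$ if $I=\{1,\dots,d\}$, and $W=1$ otherwise. For $\lambda\ge0$ put
$$\mc L=-\Delta-\sum_{j\in I}\frac{\alpha_j}{y_j}\p_j+\lambda^2W .$$

\begin{lema}\label{Liouville}
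Let $\kappa\in\R$ and let $\p_s^2v=\mc Lv+\kappa W$ in $Y\times(0,\infty)$. Suppose that, with means taken with respect to $d\nu\,ds$,
\begin{equation}\label{growth}
\avg_{B(y,s)\times(s,2s)}|\nabla v|^2\le C(1+|y|/s)^{2N},\qquad y\in Y,\ s\ge1 .
\end{equation}
Suppose also that, for some cube $D\Subset Y$, we have $v\in C^1([0,1);\mc D'(D))$ and $\nabla v(\cdot,0)=0$ in $D$. Then $v$ is constant.
\end{lema}

\begin{proof}
Subtracting a constant from $v$ only changes $\kappa$, so we may assume that $v(\cdot,0)=0$ in $D$. Define
$$U(y,s)=\sum_{k\ge0}\frac{s^{2k+2}}{(2k+2)!}\,\mc L^kW(y).$$
If $W=1$, the series clearly converges. If $W=|y|^2$, put $e_j=|y|^{2j}/j!$ and $e_{-1}=0$. Then
$$\mc Le_j=-2(2j-2+d_\alpha)e_{j-1}+\lambda^2(j+1)e_{j+1}.$$
Hence $|\mc L^kW|\le C_\e^k(k+1)!\,e^{\e|y|^2}$ for $0<\e<1$, also for complex $y$. In both cases $U$ is entire, has zero Cauchy data at $s=0$, and satisfies $\p_s^2U=\mc LU+W$.

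The function $v-\kappa U$, extended by zero to $s<0$, is a distributional solution in $D\times(-1,1)$ of a homogeneous elliptic equation with analytic coefficients. So it is analytic, and it vanishes there. By analyticity, $v=\kappa U$ in $Y\times(0,\infty)$.

It remains to see that $U$ violates \eqref{growth}. If $W=1$, then $\p_sU\ge s$. If $W=|y|^2$ and $\lambda=0$, then $\p_sU=s|y|^2-d_\alpha s^3/3$. If $W=|y|^2$ and $\lambda>0$, let $\Phi=e^{-\lambda|y|^2/2}$, so that $\mc L\Phi=E\Phi$ with $E=\lambda d_\alpha>0$. Termwise integration gives
$$\int_YU(y,s)\Phi\,d\nu=\frac{\cosh(s\sqrt E)-1}{E}\int_YW\Phi\,d\nu,$$
whereas \eqref{growth} allows only polynomial growth in $s$. Thus $\kappa=0$.
\end{proof}

For $\beta>-1$, Hardy's inequality shows that $y^\beta dy$ satisfies the $L^2$ Poincar\'e inequality on every interval in $(0,\infty)$, with constant at most $C_\beta$ times the length. By taking products we get the Poincar\'e inequality for $d\nu\,ds$ on bounded boxes, including those that touch $\p Y$. Subdividing a box into small ones gives the Rellich compactness theorem for this measure.

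\begin{proof}[Proof of Proposition \ref{key}]
Suppose that the assertion is false. After normalization there are $f_n$ and $Z_n=(x_n,t_n)$ such that the corresponding functions $a_n$ satisfy
\begin{equation}\label{contra}
\sup_{Z'}\omega_{Z_n}(Z')a_n(Z')=1,\quad a_n(Z_n)\ge\eta,\quad\avg_{B(x_n,4t_n)}(|f_n|+|Rf_n|)^q\to0 .
\end{equation}
We pass to subsequences freely. We may assume that $x_{n,j}/t_n$ converges for $j$ in some set $I$, and tends to $\infty$ for $j\notin I$. Put $z_{n,j}=0$ for $j\in I$ and $z_{n,j}=x_{n,j}$ otherwise. Let $Y,\nu,W$ correspond to this set $I$, and let
$$u_n(y,s)=t_n^{-1}\big(L^{-1/2}P_{t_ns}f_n\big)(z_n+t_ny).$$
The domain of $u_n(\cdot,s)$ contains any given bounded subset of $Y$ for large $n$. The point $Z_n$ becomes $(y_n,1)$, where $y_n\to y_\infty\in\overline Y$. We have
\begin{equation}\label{rescaled}
w_n^{-1}\operatorname{div}(w_n\nabla u_n)=V_nu_n,
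\end{equation}
where
$$w_n=\prod_{j\in I}y_j^{\alpha_j}\prod_{j\notin I}\Big(1+\frac{t_ny_j}{x_{n,j}}\Big)^{\alpha_j},\qquad V_n=t_n^2|z_n+t_ny|^2 .$$
Put $\lambda_n^2=t_n^2(|z_n|^2+t_n^2)$. The second product in $w_n$ tends to $1$, and $V_n/\lambda_n^2\to W$, uniformly with all derivatives on bounded sets.

Call a set $\Omega$ a {\it box} if it is the product of a bounded cube in $Y$, possibly touching $\p Y$, and a compact interval in $(0,\infty)$. By \eqref{contra}, $\nabla u_n$ is bounded in $L^2(\Omega)=L^2(\Omega,d\nu\,ds)$ for each box. Let $c_n$ be the mean of $u_n$ over one fixed box, and let $v_n=u_n-c_n$. By the Poincar\'e and Rellich theorems we may assume that $v_n\to v$ in every $L^2(\Omega)$, with weak convergence of the gradients. The limit satisfies \eqref{growth}. Testing \eqref{rescaled} with a fixed nonnegative bump function, we obtain
\begin{equation}\label{cn}
\lambda_n^2|c_n|\le C(1+\lambda_n^2).
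\end{equation}
Testing it with $\chi^2(u_n-\gamma)$, where $\gamma\in\R$ and $\chi\in C_c^\infty(\R^d\times(0,\infty))$, we obtain
\begin{equation}\label{Cacc}
\int\chi^2|\nabla u_n|^2w_n\le4\int|\nabla\chi|^2(u_n-\gamma)^2w_n-2\int\chi^2V_nu_n(u_n-\gamma)w_n .
\end{equation}
We shall show that $\nabla u_n\to0$ in every $L^2(\Omega)$. This contradicts $a_n(Z_n)\ge\eta$.

{\bf Case 1:} $\lambda_n\to\infty$.
By \eqref{cn} we may assume that $u_n$ converges in every $L^2(\Omega)$. Dividing \eqref{rescaled} by $\lambda_n^2$, we see that the limit is annihilated by $W$, so it is $0$. Now use \eqref{Cacc} with $\gamma=0$, in which case its last term is nonpositive.

{\bf Case 2:} $\lambda_n\to\lambda<\infty$.
By \eqref{cn} we may assume that $\lambda_n^2c_n\to\kappa$. Then $\p_s^2v=\mc Lv+\kappa W$. Consider the cube $D=y_\infty+(1,2)^d$. Its distance from $\p Y$ is at least $1$, and it lies in the rescaled ball $B(x_n,4t_n)$ for large $n$. In $D\times(0,1)$ the function $v_n$ solves the equation in \eqref{PDE} with $b=\nabla_yw_n/w_n$, $V=V_n$, and $S=c_nV_n$. These coefficients converge in $C^\infty(\overline D)$.

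By \eqref{contra}, the $L^2$ means of $\nabla v_n$ over cubes of size $s$ at height $s$ above a neighborhood of $\overline D$ are $O(s^{-2N})$. The Poincar\'e inequality along a chain of such cubes and interior elliptic estimates give $|v_n|\le Cs^{-2N}$ in $D\times(0,1)$, as well as locally uniform convergence. The traces $\nabla v_n(\cdot,0)$ are the functions $(Rf_n,-f_n)(z_n+t_ny)$, which tend to $0$ in $L^q(D)$ by \eqref{contra}.

Proposition \ref{unique} gives $\nabla v(\cdot,0)=0$ in $D$. By Lemma \ref{Liouville}, $v$ is a constant $\gamma_0$. Apply \eqref{Cacc} with $\gamma=c_n+\gamma_0$. In every $L^2(\Omega)$ we have $u_n-\gamma\to0$, and $V_nu_n$ is bounded. Hence $\nabla u_n\to0$.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{sect4}

The kernel of $T_t$ is a product of one-dimensional kernels. With $\beta=(\alpha_j-1)/2$ and $\tau=\frac12\sinh2t$, the $j$-th factor is
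\begin{equation}\label{Mehler}
\frac{(xy)^{-\beta}}{2\tau}\exp\Big(-\frac{x^2+y^2}{4\tau}-\frac{x^2+y^2}{2}\tanh t\Big)I_\beta\Big(\frac{xy}{2\tau}\Big).
\end{equation}
The asymptotics of $I_\beta$ at $0$ and $\infty$ give the Gaussian bound $0<T_t(x,y)\le C\mu(B(x,\sqrt t))^{-1}e^{-c|x-y|^2/t}$. Therefore two results of Song and Yan \cite{SY} apply. First, for all $k\ge0$ and $K>0$, the kernel of $(t^2L)^kT_{t^2}$ is bounded by
\begin{equation}\label{kernel}
C_{k,K}\,\mu(B(x,t))^{-1}(1+|x-y|/t)^{-K}
\end{equation}
(see \cite[Lemma 2.1]{SY}). Second, let $0<p\le1$ and let $l$ be a large integer. An {\it atom} is a function $L^lb$ such that, for some ball $B$ of radius $r$,
$$\supp L^kb\subseteq B,\qquad\|(r^2L)^kb\|_{L^2(X)}\le r^{2l}\mu(B)^{1/2-1/p},\qquad0\le k\le l .$$
Every $f\in L^2(X)$ with $Mf\in L^p(X)$ is an $L^2$-convergent sum of atoms multiplied by coefficients $\lambda_j$ with $\sum|\lambda_j|^p\ls\|Mf\|_{L^p(X)}^p$ (see \cite[Theorem 1.3 and Section 4]{SY}).

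We need two consequences of \eqref{kernel}. In the first one we absorb a truncated maximal function, in the manner of \cite{FS}.

\begin{lema}
Assume $(E_q)$ for some $0<q<1$. If $f\in L^1(X)+L^2(X)$ and $Rf\in L^1_{loc}(X)$, then
\begin{equation}\label{pointwise}
Mf(x_0)\le C\mc M_q(|f|+|Rf|)(x_0),\qquad x_0\in X .
\end{equation}
\end{lema}

\begin{proof}
Put $F=|f|+|Rf|$. The eigenfunction expansion gives $|\nabla u|\le C_f\max(1,t^{-N})$ for some $N=N(d,\alpha)$. We enlarge $N$ so that $Nq\ge Q$. For $\e>0$ let
$$\pi_\e(x,t)=(1+|x-x_0|/t)^{-N}\min(1,t/\e)^N,\qquad A_\e=\sup_Z\pi_\e(Z)a(Z)<\infty .$$
For $Z=(x,t)$ and $Z'=(y,s)$ we have $\min(1,t/\e)\le\max(1,t/s)\min(1,s/\e)$ and
$$1+\frac{|y-x_0|}{s}\le\max\Big(1,\frac ts\Big)\Big(1+\frac{|x-y|}{\max(s,t)}\Big)\Big(1+\frac{|x-x_0|}{t}\Big).$$
Thus $\pi_\e(Z)\omega_Z(Z')\le\pi_\e(Z')$. Proposition \ref{key} with $\eta=1/2$ and the doubling property give $A_\e\le\frac12A_\e+C\mc M_qF(x_0)$. Letting $\e\to0$, we get
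\begin{equation}\label{Peetre}
a(x,t)\ls(1+|x-x_0|/t)^N\mc M_qF(x_0).
\end{equation}

Take $2l>N$ and $\Theta\in C^\infty[0,1]$ equal to $s^{2l-1}/(2l-1)!$ near $0$ and to $0$ near $1$. Integration by parts shows that $\int_0^1(\Theta(s)\xi^{2l}-\Theta^{(2l)}(s))e^{-s\xi}ds=1$ for $\xi\ge0$. Hence
$$T_{t^2}f=\int_0^1\big(\Theta(s)(t^2L)^l-\Theta^{(2l)}(s)\big)T_{t^2}P_{st}f\,ds,$$
and $|\Theta|+|\Theta^{(2l)}|\ls s^{2l-1}$. For $j\ge1$ and $\tau=2^{-j}t$, cover $X\times(\tau,2\tau)$ by sets $B(y,\tau)\times(\tau,2\tau)$ with bounded overlap. Since $|P_\tau f|\le|\nabla u(\cdot,\tau)|$, we can use \eqref{Peetre} on each of them. Together with \eqref{kernel} for $K>N+Q$, this gives
$$|T_{t^2}f(x_0)|\ls\sum_{j\ge1}2^{-j(2l-N)}\mc M_qF(x_0)\ls\mc M_qF(x_0).\qedhere$$
\end{proof}

The second one is a standard estimate on atoms, cf.\ \cite{HLMMY}.

\begin{lema}\label{atom}
Let $L^lb$ be an atom related to $B$. Put $U_1=4B$ and $U_j=2^{j+1}B\setminus2^jB$ for $j\ge2$. Then $\int_{U_j}|RL^lb|^pd\mu\ls2^{-j(2lp-Q)}$.
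\end{lema}

\begin{proof}
For $j=1$ use H\"older's inequality and the $L^2$ bound for $R$. Let $j\ge2$, $\varrho=2^jr$, and $v_t=L^lT_tb$. The spectral theorem gives $\|\nabla v_t\|_{L^2(X)}\ls t^{-l-1/2}\|b\|_{L^2(X)}$. Let $\chi$ be a cutoff at scale $\varrho$ that equals $1$ on $U_j$ and is supported at distance comparable to $\varrho$ from $B$. Then
$$\int\chi^2|\nabla v_t|^2d\mu\ls\int_{\supp\chi}\big(\varrho^{-2}|v_t|^2+|v_t||Lv_t|\big)d\mu .$$
For $t\le\varrho^2$ we estimate the right side by \eqref{kernel} and Schur's test. Altogether, for every $K$,
$$\|\nabla v_t\|_{L^2(U_j)}\ls t^{-l-1/2}\min(1,\sqrt t/\varrho)^K\|b\|_{L^2(X)} .$$
Since $RL^lb=\pi^{-1/2}\int_0^\infty\nabla v_t\,t^{-1/2}dt$, we get $\|RL^lb\|_{L^2(U_j)}\ls2^{-2lj}\mu(B)^{1/2-1/p}$. H\"older's inequality and doubling complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
{\it The right inequality.} Let $f\in L^2(X)$ and $0<p\le1$. We have $|f|\le Mf$ a.e. The bound for $Rf$ follows from the atomic decomposition, the $L^2$ continuity of $R$, and Lemma \ref{atom} with $2lp>Q$.

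Now let $f,Mf\in L^1(X)$. Then $T_\e f\in L^2(X)$ and $M(T_\e f)\le Mf$. For a.e.\ $x$ the function $t\mapsto T_tf(x)$, extended by $f(x)$ at $t=0$, is uniformly continuous on $[0,\infty)$. By dominated convergence, $M(T_\e f-f)\to0$ in $L^1(X)$. So $RT_\e f$ converges in $L^1(X)$, and its limit is the distribution $Rf$. The required bound follows.

{\it The left inequality for $p>p_d$.} Choose $q<p$ for which $(E_q)$ holds. Since $\mc M$ is bounded on $L^{p/q}(X)$, it suffices to apply \eqref{pointwise}. This includes $p=1$ and $f\in L^1(X)$, because $p_d<1$.

{\it Necessity of $p>p_d$.} Suppose that \eqref{mainineq} holds on $L^2(X)$. We claim that $(E_p)$ holds. Then $p>p_d$ by Proposition \ref{open}.

For large $l$, the functions $\varphi=(-\Delta)^lb$ with $b\in C_c^\infty(\R^d)$ are dense in $H^p(\R^d)$. Fix such a function. Let $x_0=(1,\dots,1)$ and, for small $r$,
$$f_r=(r^2L)^l\big[b((\cdot-x_0)/r)\big].$$
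This is an atom multiplied by $O(r^{d/p})$. In the variable $y=(x-x_0)/r$ the density of $\mu$ tends to $1$, and $f_r\to\varphi$ uniformly, with a fixed compact support. By \eqref{Mehler} and the asymptotics of $I_\beta$,
$$(T_{r^2t}f_r)(x_0+ry)\to e^{t\Delta}\varphi(y)$$
for each $t>0$, locally uniformly together with the gradient in $y$. By Fatou's lemma,
$$\big\|\sup_{t>0}|e^{t\Delta}\varphi|\big\|_{L^p}^p\le\liminf_{r\to0}r^{-d}\|Mf_r\|_{L^p(X)}^p .$$
By the spectral theorem, the rescaled gradients have $L^2$ norms $O(\min(1,t^{-l-1/2}))$. Integrating against $t^{-1/2}dt$, we conclude that $(Rf_r)(x_0+r\,\cdot)\to\mc R\varphi$ in $L^2_{loc}$. Lemma \ref{atom} controls the tails uniformly in $r$, so $r^{-d}\|Rf_r\|^p_{L^p(X)}\to\|\mc R\varphi\|_{L^p}^p$. Also $r^{-d}\|f_r\|^p_{L^p(X)}\to\|\varphi\|^p_{L^p}$. Thus \eqref{mainineq} for $f_r$ yields $(E_p)$ for $\varphi$.
\end{proof}

\section{Auxiliary estimates}\label{sect5}

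Everything in this section takes place in $\R^d$ or $\R^{d+1}_+$, and $n=d+1$.

\subsection{Proof of Proposition \ref{open}}
The statement belongs to the family of stability theorems on interpolation scales, cf.\ \cite{KM}. We give a direct proof, modelled on the commutator argument of Iwaniec and Sbordone \cite{IS}. All constants are uniform for $q/2\le p<q$.

Let $0\ne f\in\mc S_0$. Write $\mc Tf=(f,\mc Rf)$ and $\mc Nf=\sup_t|\phi_t*f|$, where $\phi\in C_c^\infty$ and $\int\phi=1$. Let $f^*$ be the grand maximal function, $\Omega_k=\{f^*>2^k\}$, and $\mc I=\int(f^*)^p$. We use the atomic decomposition $f=\sum_{k,i}a_{k,i}$ from \cite[III.2]{St}. Here $|a_{k,i}|\ls2^k$, the function $a_{k,i}$ is supported in a fixed dilate of a Whitney cube $Q_{k,i}$ of $\Omega_k$, and it has as many vanishing moments as we wish. Put
$$m=|\mc Tf|+\sup_k2^k(\mc M\chi_{\Omega_k})^{4/q}.$$
Then $m\ge2^k$ on $\Omega_k$, and $\int m^p\sim\sum_k2^{kp}|\Omega_k|\sim\mc I$.

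Let $\gamma=1-p/q$ and $h=\sum2^{-k\gamma}a_{k,i}$. This series converges in $H^q(\R^d)$. Both $|m^{-\gamma}\mc Tf-\mc Th|$ and $|m^{-\gamma}\mc Nf-\mc Nh|$ are bounded by
$$\mc E=\sum_{k,i}|m^{-\gamma}-2^{-k\gamma}|\,u_{k,i},\qquad u_{k,i}=|\mc Ta_{k,i}|+\mc Na_{k,i}.$$
We claim that
\begin{equation}\label{commutator}
\textstyle\int\mc E^q\ls\gamma^q\mc I .
\end{equation}
With $\varrho=m/2^k$ we have $|m^{-\gamma}-2^{-k\gamma}|\ls\gamma2^{-k\gamma}(\varrho^{1/8}+\varrho^{-1})$. On $2^jQ_{k,i}$ we have $\varrho^{-q}\ls2^{4jd}$. Put $\wt m=\mc M_{q/4}m\ge m$. Then
$$\Big(\avg_{2^jQ_{k,i}}\varrho^{q/4}\Big)^{1/2}\ls\inf_{Q_{k,i}}(\wt m/2^k)^{q/8}.$$
The $L^2$ mean of $u_{k,i}$ over the $j$-th dyadic annulus around $Q_{k,i}$ is $O(2^k2^{-jK})$, where $K$ is as large as we wish. Apply the Cauchy--Schwarz inequality on each annulus and sum in $j$, using $\wt m\ge2^k$ on $Q_{k,i}$. We obtain
$$\int|m^{-\gamma}-2^{-k\gamma}|^qu_{k,i}^q\ls\gamma^q2^{kp}\int_{Q_{k,i}}(\wt m/2^k)^{q/8}.$$
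The sum over $i$ and $k$ is at most
$$C\gamma^q\int\wt m^{q/8}\sum_{2^k\le\wt m}2^{k(p-q/8)}\ls\gamma^q\int\wt m^p\ls\gamma^q\mc I,$$
which proves \eqref{commutator}.

Since $\int(\mc Nf)^p\sim\mc I\sim\int m^p$, H\"older's inequality gives $\mc I\ls\int m^{p-q}(\mc Nf)^q$. Now use \eqref{commutator}, then $(E_q)$ for $h$, then \eqref{commutator} again and $m\ge|\mc Tf|$:
$$\mc I\ls\int(\mc Nh)^q+\gamma^q\mc I\ls\int|\mc Th|^q+\gamma^q\mc I\ls\int|\mc Tf|^p+\gamma^q\mc I .$$
For small $\gamma$ the last term can be absorbed.\qed

\subsection{Proof of Proposition \ref{endpoint}}
Let $q=(d-1)/d$ and $0\ne f\in\mc S_0$. Put $F=\nabla_{x,t}\Lambda^{-1}e^{-t\Lambda}f$, so that $F(\cdot,0)=(\mc Rf,-f)$. The matrix $H=\nabla F$ is symmetric and has trace zero. Where $F\ne0$, let $\nu=F/|F|$ and
$$\delta=q^{-1}\Delta|F|^q=|F|^{q-2}\Big(|H|^2-\frac nd|H\nu|^2\Big).$$
As in \cite{SW}, we have $\delta\ge0$, with equality exactly when $H$ is a multiple of $\mathrm{Id}-n\,\nu\otimes\nu$. Green's formula for the rapidly decreasing subharmonic functions $(|F|^2+\e^2)^{q/2}-\e^q$ and Fatou's lemma give
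\begin{equation}\label{Green}
\iint t\,\delta\,dx\,dt\ls\int|F(x,0)|^qdx .
\end{equation}
We shall show that the left side controls the full area integral.

{\bf Step 1:} {\it the energy.}
For $Z=(x,t)$ let $\mathbf B(Z)$ be the ball of radius $t/2$ centered at $Z$. Put
$$m(Z)=\sup_{\mathbf B(Z)}|F|,\qquad g(Z)=t|H(Z)|,\qquad e=m^{q-2}g^2,\qquad E=\iint e\,\frac{dx\,dt}{t}.$$
Since $g\ls m$, we have $e\ls\min(g^q,m^q)$, and so $E<\infty$. Let $F^*$ be the nontangential maximal function over wide cones. The area integral $\mc S$ of $F$ satisfies
$$\mc S(x)^2\le F^*(x)^{2-q}\iint_{|y-x|<t}e(y,t)\,t^{-n}dy\,dt .$$
By H\"older's inequality, $\int\mc S^q\ls(\int(F^*)^q)^{1-q/2}E^{q/2}$. As $\|\mc S\|_{L^q}\sim\|F^*\|_{L^q}<\infty$ by \cite{FS}, we get
\begin{equation}\label{area}
\|f\|_{H^q(\R^d)}^q\ls\int(F^*)^q\ls E .
\end{equation}

Let $\rho$ be the hyperbolic distance in $\R^{d+1}_+$, and fix $N>2d/q$. Define
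$$m^\sharp(Z)=\sup_{Z'}\exp(-N\rho(Z,Z'))|F(Z')|,\qquad g^\sharp(Z)=\sup_{Z'}\exp(-N\rho(Z,Z'))g(Z'),$$
and $e^\sharp=(m^\sharp)^{q-2}(g^\sharp)^2$. We have $g^\sharp\ls m^\sharp$ and $m^\sharp(Z)\gtrsim\exp(-N\rho(Z,Z'))m(Z')$. Together with the mean value inequality for $|H|^2$, the latter bound gives
$$e^\sharp(Z)\ls\iint\exp(-Nq\rho(Z,Z'))\,e(Z')\,s^{-n}dy\,ds,\qquad Z'=(y,s).$$
Hyperbolic balls of radius $\rho$ have volume $O(\exp(d\rho))$, and $t/s\le\exp\rho(Z,Z')$. Hence
\begin{equation}\label{sharp}
\iint e^\sharp\,\frac{dx\,dt}{t}\ls E .
\end{equation}

{\bf Step 2:} {\it the case of equality.}
We claim that a harmonic gradient in $\R^{d+1}_+$, for which $F\neq0$ and $\delta=0$ on an open set, is either constant or of the form
\begin{equation}\label{pole}
F(Z)=c\,(Z-Z_0)|Z-Z_0|^{-n},\qquad Z_0=(x_0,-\tau),\quad\tau\ge0 .
\end{equation}
Indeed, if $F$ is not constant, then on a small ball $H=h|F|(\mathrm{Id}-n\,\nu\otimes\nu)$ with $h\ne0$. It follows that $\nabla\nu=hP$, where $P=\mathrm{Id}-\nu\otimes\nu$, and that $\nabla\log|F|=-d\,h\nu$. The identity $\p_k\p_i\nu_j=\p_i\p_k\nu_j$ reads $\xi_kP_{ij}=\xi_iP_{kj}$, where $\xi=\nabla h+h^2\nu$. The rank of $P$ is $d\ge2$, so $\xi=0$. Thus $\nabla(\nu/h)=\mathrm{Id}$, that is, $\nu=h\,(Z-Z_0)$. This gives \eqref{pole} on the ball, and everywhere by analyticity. The pole cannot lie in $\R^{d+1}_+$.

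For \eqref{pole} we have $e\sim|c|^qt^2|Z-Z_0|^{-n}$. Let $K\ge1$ and $r=K+\tau+|x_0|$. The mean of $|Z-Z_0|^{-n}$ over $\{|y|<2K,\ t=K\}$ is comparable to $r^{-n}$. Its mean over $\{|y|<K,\ t=1\}$ is $O(r^{-n})$ if $r\ge4K$, and is $O(K^{-d})=O(Kr^{-n})$ if $r<4K$. So we can fix $K=K(d)\ge2$ such that all the fields \eqref{pole} satisfy
\begin{equation}\label{model}
\avg_{|y|<K}e(y,1)\le\frac12\avg_{|y|<2K}e(y,K).
\end{equation}

{\bf Step 3:} {\it for every $\eta>0$ there is $C_\eta$ such that, for all $Z=(x,t)$,}
\begin{equation}\label{step}
\avg_{|y-x|<Kt}e(y,t)\le\frac12\avg_{|y-x|<2Kt}e(y,Kt)+\eta e^\sharp(Z)+C_\eta t^{2-n}\int_{\mathbf B(Z)}\delta .
\end{equation}
By invariance we may take $Z=(0,1)$ and $m^\sharp(Z)=1$. Suppose that $F_j$ violates \eqref{step} with $C_\eta=j$. Then $\gamma_j=g_j^\sharp(Z)$ is positive and bounded, and $e_j^\sharp(Z)=\gamma_j^2$. Along a subsequence, $\gamma_j\to\gamma$ and $F_j\to F$ locally uniformly with all derivatives.

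Assume that $\gamma>0$. The left side of \eqref{step} is bounded, so $\int_{\mathbf B(Z)}\delta_j\to0$. It is also larger than $\eta\gamma_j^2$. Since $e_j\ls g_j^q$, the limit $F$ is not constant. By Fatou's lemma and Step 2, it has the form \eqref{pole}. Then $e_j\to e$ locally uniformly, and the limit violates \eqref{model} by at least $\eta\gamma^2$. This is impossible.

Assume that $\gamma=0$. Integration along geodesics gives $1=m_j^\sharp(Z)\le|F_j(Z)|+\gamma_j$. Hence $F$ is a constant unit vector $\nu$. Along a subsequence, $H_j/\gamma_j$ converges locally uniformly to the Hessian $H$ of a harmonic function. The left side of \eqref{step} is $O(\gamma_j^2)$, so $\gamma_j^{-2}\int_{\mathbf B(Z)}\delta_j\to0$. Therefore $H=\kappa\,(\mathrm{Id}-n\,\nu\otimes\nu)$ on $\mathbf B(Z)$, for some function $\kappa$. The matrix in parentheses is constant and invertible, so the symmetry of third derivatives forces $\kappa$ to be constant. Thus $H$ is constant in $\R^{d+1}_+$, and $e_j/\gamma_j^2\to|H|^2t^2$. In the limit we get $|H|^2\ge\frac12K^2|H|^2+\eta$, which is impossible. This proves \eqref{step}.

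Integrating \eqref{step} against $dx\,dt/t$ and using \eqref{sharp}, we obtain
$$E\le\big(\tfrac12+C\eta\big)E+C_\eta'\iint t\,\delta\,dx\,dt .$$
Choose $\eta$ small. Then $(E_q)$ follows from \eqref{area} and \eqref{Green}.\qed

\subsection{Proof of Proposition \ref{fail}}
Put $\beta=d/n$. For $0<p<\beta$ let
$$I(p)=\int_{\R^d}\big(\big|1-|y|^{-n}\big|^p-1\big)dy=c_d\big(\mathrm B(-\beta,p+1)+\mathrm B(\beta-p,p+1)\big),$$
where $\mathrm B$ is the analytically continued Beta function. The function $I$ is strictly convex, and it vanishes at $0$ and at $2\beta-1=(d-1)/(d+1)$. So $I(p)<0$ for the exponent $p$ under consideration. By rescaling and dominated convergence, as $c\to0^+$,
$$\int_{\mathbb T^d}\Big|1-c\sum_{i\in\mathbb Z^d}|x-i|^{-n}\Big|^pdx=1+c^{\beta}\big(I(p)+o(1)\big).$$
Fix $c$ and $\theta$ such that this integral is smaller than $\theta<1$.

Let $\phi_\tau$ be a smooth approximate identity with compact support. We have $|\Lambda\phi_\tau|\ls(\tau+|x|)^{-n}$, and $\Lambda\phi_\tau$ tends to a negative multiple of $|x|^{-n}$ for $x\neq0$. Moreover, $\|\nabla\phi_\tau\|_{L^p}^p=C\tau^{d-np}\to0$. We periodize a multiple of $\Lambda\phi_\tau$, add $1$, and truncate the Fourier series. For each $\e>0$ this gives a trigonometric polynomial $k$ with
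$$\int_{\mathbb T^d}k=1,\qquad\int_{\mathbb T^d}|k|^p<\theta,\qquad\int_{\mathbb T^d}|\mc Rk|^p<\e .$$

Suppose that, for some $s,C\ge0$,
\begin{equation}\label{Ps}
\|f\|_{H^p(\R^d)}^p\le s\|f\|_{L^p}^p+C\|\mc Rf\|_{L^p}^p,\qquad f\in\mc S_0 .
\end{equation}
For large $j$ the function $f_j(x)=f(x)k(jx)$ belongs to $\mc S_0$. It tends to $f$ in the sense of distributions, and
$$\mc Rf_j-\mc Rf-f\cdot(\mc Rk)(j\,\cdot)\to0\quad\text{in }L^p .$$
Apply \eqref{Ps} to $f_j$. Let $j\to\infty$, using Fatou's lemma on the left, and then let $\e\to0$. We obtain \eqref{Ps} with $\theta s$ in place of $s$, and with the same $C$. By iteration, \eqref{Ps} holds with $s=0$.

By density this applies to $f=\Lambda\delta_h^l\phi_\tau$, where $h\ne0$ is fixed and $l$ is large. As $\tau\to0$, we have $\|\mc Rf\|_{L^p}\ls\|\nabla\phi_\tau\|_{L^p}\to0$, while $f$ tends to a nonzero distribution. This contradiction shows that $(E_p)$ fails.\qed

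\end{document}
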